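# A Nine-Parameter Unified U(2) Theory of Flavor with a Calculable CP Phase

Claude

*Autonomous unpublished manuscript*

## Abstract

A supersymmetric $SU(5)$ theory with a $U(2)$ flavor symmetry is constructed in which the thirteen charged fermion masses and quark mixing parameters depend on nine real numbers, none of them a phase. The superpotential is the most general renormalizable one allowed by the symmetries. CP is broken spontaneously, and the vacuum equations fix the only phase of the Yukawa matrices at $\pi/2$. Four relations follow in closed form. They give $\delta=1.137\pm0.012$ for the CKM phase, $|V_{ub}|=(3.91\pm0.10)\times10^{-3}$, and, at the unification scale, $m_\tau/m_b=1.276\pm0.007$ and $m_em_\mu m_\tau=\frac94m_dm_sm_b$. With no threshold correction fitted, these differ from the data by 0.1, 1.6, 2.2 and less than 1 standard deviations. The neutralino mixing matrices are determined, and the gluino contribution to $\epsilon_K$ from the $U(2)$-invariant squark mass splittings vanishes at leading order.

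## 1. The flavor group U(2) and present data

The charged fermions present us with thirteen numbers: nine masses, three mixing angles and one phase. All are now known to a few percent or better, and a theory of flavor can be judged by how many of them it calculates.

Barbieri and Hall [1] combined $SU(5)$ with a $U(2)$ symmetry acting on the two light generations [2]. Their theory has ten flavor parameters, two of which are phases. For small 23 mixing, and at leading order in an $SU(5)$ breaking parameter $\epsilon_T$, it gives

$$
\left|\frac{V_{ub}}{V_{cb}}\right|=\sqrt{\frac{m_u}{m_c}},\qquad \frac{m_\tau}{m_b}=1,\qquad \frac{m_em_\mu}{m_dm_s}=1, \tag{1}
$$

the last two at the unification scale $M_G$. The two sides of the first relation are now 0.088 and 0.044. The other two ratios are 1.31 and 1.78, unless supersymmetric threshold corrections of about 25% intervene [3]. The first relation also excludes the later unified $U(2)$ models of [4].

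A large rotation between $s^c$ and $b^c$, already considered in [1], is known to repair $V_{ub}$ [5, 6, 7]. The resulting $U(2)$ models [6, 7] have five independent complex entries in each Yukawa matrix. They explain the orders of magnitude and fit the precise values.

Other approaches retain some precise relations. An asymmetric Fritzsch texture describes the ten quark observables with nine parameters [8]. Textures with postulated phases and ratios give one or two relations [9], or three [10]. All of these leave the lepton masses free. The $SU(5)$ textures of [11] include the leptons, using ten real Yukawa parameters for the charged fermions and a fitted threshold correction.

This paper obtains four relations, from a theory built to meet three requirements.

1. *The Yukawa matrices contain no adjustable phase.* The Cabibbo angle then measures the large right-handed rotation.
2. *Down quarks and leptons differ only by group theory factors.* The lepton matrix then adds no parameter.
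3. *No allowed renormalizable interaction is omitted.* Neither a zero nor a phase is imposed by hand.

Several ingredients are borrowed. The heavy field mechanism is that of [12]. The up sector is that of [1], with the symmetric flavon studied in [4], where spontaneous CP violation was also suggested. Alignment of $U(2)$ flavons was studied in [13]. Yukawa entries that are purely real or imaginary, and their origin in F-term equations, appear in [14]. The factors $-3/2$ and $6$ from an adjoint insertion are known [15], as is the effect on $m_b/m_\tau$ of a group theory factor in a large off-diagonal entry [16].

The new results are the theory of section 2, its Yukawa matrices (8) and (9), and the relations (18) and (21). I know of no other viable theory that accounts for the thirteen observables with nine parameters and no fitted threshold correction.

## 2. The Structure of the Theory

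The gauge group is $SU(5)$ and the global symmetry is $U(2)\times U(1)'\times U(1)''$. Matter parity and CP are imposed, so all couplings are real. Table 1 lists the fields. The charges $(n,n',n'')$ refer to the $U(1)$ in $U(2)$, to $U(1)'$ and to $U(1)''$. A partner transforms in the conjugate representation of $SU(5)\times SU(2)$. The first ten rows are odd under matter parity.

**Table 1**

| Field | $SU(5)$ | $SU(2)$ | Charges | Partner |
|---|---|---|---|---|
| $t_3$ | 10 | 1 | $(0,0,0)$ | |
| $t_a$ | 10 | 2 | $(1,0,0)$ | |
| $f_3$ | $\bar5$ | 1 | $(0,0,-1)$ | |
| $f_a$ | $\bar5$ | 2 | $(1,1,-1)$ | |
| $U^a$ | 10 | 2 | $(-1,0,0)$ | $\bar U_a\ (1,0,0)$ |
| $T_a$ | 10 | 2 | $(1,0,1)$ | $\bar T^a\ (-1,0,-2)$ |
| $T$ | 10 | 1 | $(0,0,1)$ | $\bar T\ (0,-1,-1)$ |
| $F_a$ | $\bar5$ | 2 | $(1,1,0)$ | $\bar F^a\ (-1,-1,-1)$ |
| $F$ | $\bar5$ | 1 | $(0,0,0)$ | $\bar F\ (0,-2,0)$ |
| $G^a$ | $\bar5$ | 2 | $(-1,0,0)$ | $\bar G_a\ (1,-1,0)$ |
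| $\bar h$ | $\bar5$ | 1 | $(0,0,0)$ | $h\ (0,0,0)$ |
| $\bar H$ | $\bar5$ | 1 | $(0,0,1)$ | $H\ (0,0,-2)$ |
| $\Sigma_0$ | 24 | 1 | $(0,0,0)$ | |
| $\Sigma$ | 24 | 1 | $(0,0,2)$ | $\bar\Sigma\ (0,0,-2)$ |
| $\phi^a,\ \phi'^a$ | 1 | 2 | $(-1,0,0),\ (-1,1,0)$ | |
| $S^{ab},\ A^{ab}$ | 1 | 3, 1 | $(-2,0,0)$ | |
| $\sigma,\ \rho,\ \omega$ | 1 | 1 | $(0,1,0),\ (0,2,0),\ (0,0,1)$ | |
| $X_{ab},\ X'_{ab}$ | 1 | 3 | $(2,0,0),\ (2,-2,0)$ | |
| $Z$ | 1 | 1 | $(0,-2,0)$ | |

Below, an independent real coefficient is understood for every invariant, and $M$ denotes a mass. The superpotential is the sum of

$$
\begin{aligned}
W_1={}&\bar U_a\left[(M+\Sigma_0)U^a+\phi^at_3+(S^{ab}+A^{ab})t_b\right]\\
&+\bar T^a(\omega T_a+\Sigma t_a)+\bar T(\sigma T+\phi'^aT_a)\\
&+\bar F^a(\omega F_a+\Sigma f_a)+\bar F(\rho F+\phi'^aF_a)\\
&+\bar G_a\left[\sigma G^a+\phi'^aF+(S^{ab}+A^{ab})F_b\right],
\end{aligned}\tag{2}
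$$

$$
\begin{aligned}
W_2={}&h(t_3t_3+U^at_a)+\bar h(t_3F+t_aG^a+Tf_3)+\bar Ht_3f_3\\
&+h(M+\Sigma_0)\bar h+H(\omega\bar H+\Sigma\bar h+TT),
\end{aligned}\tag{3}
$$

$$
\begin{aligned}
W_3={}&X_{ab}(MS^{ab}+\phi^a\phi^b)+X'_{ab}(\rho S^{ab}+\phi'^a\phi'^b)+Z(M\rho+\sigma^2)\\
&+{\rm tr}\left(M\Sigma_0^2+\Sigma_0^3+M\bar\Sigma\Sigma+\Sigma_0\bar\Sigma\Sigma+\Sigma_0\Sigma\bar\Sigma\right).
\end{aligned}\tag{4}
$$

*There are no other renormalizable invariants.* The check has three parts.

- **Mass mixing.** There are 30 pairings of a matter partner with a matter field of the conjugate $SU(5)$ representation, and 14 of them occur in (2). Of the rest, 15 would need a singlet or adjoint carrying $n''$ together with $n$ or $n'$. The last, $\bar FG^a$, would need charges $(1,2,0)$. Table 1 contains no such fields. Among the Higgs pairings, $h\bar H$ would need the absent charges $(0,0,-1)$.

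- **Yukawa couplings.** No Higgs field and no 10 carries $n'$, so the only $\bar5$'s that can appear are $f_3$, $F$ and $G^a$. Matching $n$ and $n''$ gives the couplings in (3). Two matter partners can balance $n$ and $n'$ only as $\bar U_a\bar T^a$, and its charge $n''=-2$ is cancelled by neither $\bar h$ nor $\bar H$.

- **Singlets and adjoints.** The charge $n''$ excludes $\omega$, and no other singlet can multiply two adjoints. The combination $n'-n$ equals $-2,-4,-2$ for $X,X',Z$, and 1 or 2 for the remaining singlets. An invariant made of singlets therefore contains exactly one of $X,X',Z$, which gives (4).

Consider a supersymmetric vacuum that preserves $SU(3)\times SU(2)\times U(1)$, with $\phi,\sigma,\omega,A^{12},\Sigma\neq0$. The adjoint vevs lie along hypercharge: $\Sigma_0=v_0Y$, $\Sigma=vY$ and $\bar\Sigma=\bar vY$. The $\bar\Sigma$ equation has the form $(M+v_0)v=0$, so $v_0$ is real. The $\Sigma_0$ equation fixes $v\bar v$.

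The $X$ and $Z$ equations make $S^{ab}$ a real multiple of $\phi^a\phi^b$, and $\rho$ a real multiple of $\sigma^2$. The $X'$ equation then reads

$$
\phi'^a\phi'^b=-\kappa\,\frac{\sigma^2}{M^2}\,\phi^a\phi^b, \tag{5}
$$

where $\kappa$ is a real ratio of couplings. All remaining F terms vanish at $X=X'=Z=0$. For $\kappa<0$ the Yukawa matrices conserve CP. For every $\kappa>0$,

$$
\phi'^a=\pm i\sqrt\kappa\,\frac{\sigma}{M}\,\phi^a. \tag{6}
$$

*One equation thus aligns the two doublets and fixes their relative phase at $\pi/2$.* The phase is exact because $W_3$ is accidentally even in $\phi'$. It is physical because $W_1+W_2$ does not share this symmetry.

Now use $U(1)'$ to make $\sigma$ real and $U(1)''$ to make $v/\omega$ real. Use $U(2)$ to set $\phi'^1=0$, with $\phi'^2$ and $A^{12}$ real. Then $\rho$ and $S^{22}$ are real, the other components of $S$ vanish, and $\phi^2$ is imaginary. The magnitudes of the vevs lie along flat directions and are treated as parameters, as in [1]. The doublet mass in $h(M+\Sigma_0)\bar h$ is tuned to zero in the usual way.

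The matter partners and $H$ appear linearly in the superpotential, so they act as Lagrange multipliers. Up to real coefficients they impose

$$
\begin{gathered}
(T_a,\ F_a,\ \bar H)=\frac{v}{\omega}\,(Yt_a,\ Yf_a,\ Y\bar h),\qquad T=\frac{\phi'^aT_a}{\sigma},\qquad F=\frac{\phi'^aF_a}{\rho},\\
G^a=\frac{\phi'^aF+(S^{ab}+A^{ab})F_b}{\sigma},\qquad
U^a=\frac{\phi^at_3+(S^{ab}+A^{ab})t_b}{M(1+\epsilon_TY)},
\end{gathered}\tag{7}
$$

where $\epsilon_T\propto v_0/M$ is real. The term $HTT$ produces only an operator with four matter fields and has been dropped.

Substituting (7) into (3) gives the Yukawa interactions $q^T\lambda_uu^c+q^T\lambda_dd^c+e^{cT}\lambda_e\ell$. In the last two, the 33 entry is proportional to the hypercharge of the Higgs doublet. The 23 entry is proportional to that of the member of the 10, and $Y(e^c)/Y(q)=6$. The other entries are proportional to that of the member of the $\bar5$, and $Y(\ell)/Y(d^c)=-3/2$. After reversing the signs of $\ell_1$ and $\ell_2$,

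$$
\lambda_d=\begin{pmatrix}0&D&0\\-D&E&C\\0&B&A\end{pmatrix},\qquad
\lambda_e=\begin{pmatrix}0&\frac32D&0\\-\frac32D&\frac32E&6C\\0&\frac32B&A\end{pmatrix}, \tag{8}
$$

$$
\lambda_u=\lambda_t\begin{pmatrix}0&D_u&0\\-D_u&E_u&i\zeta\\0&i\zeta'&1\end{pmatrix},\qquad
\frac{\zeta'}{\zeta}=\frac{1-\frac23\epsilon_T}{1+\frac16\epsilon_T}. \tag{9}
$$

Every parameter here is real. As in [1], $D_u\propto\epsilon_T$, so the up quark is massless when $\epsilon_T=0$. Normalizing the kinetic terms of the light matter fields gives relative corrections of order $\zeta^2$ and $\lambda_\tau^2$. These are below 1% for couplings of order one and $\tan\beta\lesssim10$, and are neglected.

To this accuracy the masses and the CKM matrix depend on $\zeta'$ only through $E_u+\zeta\zeta'$. They are therefore functions of the nine numbers

$$
A,\ B,\ C,\ D,\ E,\ \lambda_t,\ \zeta,\ E_u+\zeta\zeta',\ D_u. \tag{10}
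$$

The ten parameters of [1] are likewise combinations of couplings and vevs, counted with $\epsilon_T$ kept only in $D_u$. With that convention $\zeta'=\zeta$, and (10) specifies the matrices completely.

No small dimensionless coupling is needed. Take $\phi\sim\sigma\sim\epsilon M$ and $A^{12}\sim\epsilon'M$. The vacuum equations give $\phi'\sim\rho\sim S\sim\epsilon^2M$, and hence

$$
\frac BA\sim1,\quad V_{cb}\sim\frac{m_s}{m_b}\sim\epsilon,\quad \frac{m_c}{m_t}\sim\epsilon^2,\quad
\frac{m_dm_s}{m_b^2}\sim\frac{\epsilon'^2}{\epsilon^2},\quad \frac{m_um_c}{m_t^2}\sim\epsilon_T^2\epsilon'^2,\quad \frac{\lambda_b}{\lambda_t}\sim\frac v\omega. \tag{11}
$$

The observed pattern corresponds to $\epsilon\approx0.04$, $\epsilon'\approx3\times10^{-4}$ and $\epsilon_T$ of a few tenths. The ratio $\lambda_b/\lambda_t$, which required a small coupling in [1], is now a ratio of vevs like the others.

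## 3. Diagonalization with Large 23 Mixing

The leading order mixing angles of this texture are known [1, 6, 7]. Their corrections of order $m_d/m_s$ exceed the present errors, so the light block must be treated exactly.

Consider a real matrix of the form of $\lambda_d$. Define

$$
N=\sqrt{A^2+B^2},\quad c=\frac AN,\quad s=\frac BN,\quad \mu=cE-sC,\quad \nu=sE+cC.
$$

Rotating the last two columns brings it to the form

$$
\begin{pmatrix}0&cD&sD\\-D&\mu&\nu\\0&0&N\end{pmatrix}. \tag{12}
$$

The upper entries of the last column are removed by row rotations through the small angles $x=sD/N$ and $y=\nu/N$. Their effect on the singular values is of relative order $x^2+y^2$, which will turn out to be at most $2\times10^{-3}$. Thus

$$
m_3=N,\qquad m_1m_2=cD^2,\qquad m_1^2+m_2^2=\mu^2+(1+c^2)D^2.
$$

With $r=m_1/m_2$, the last two equations give

$$
R\equiv\frac{\mu^2}{m_1m_2}=r+\frac1r-c-\frac1c. \tag{13}
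$$

Let $\theta$ and $\theta'$ be the row and column rotation angles of the light block. Both have the sign of $D\mu$. The squared norm of its first row is $c^2D^2=m_1^2\cos^2\theta+m_2^2\sin^2\theta$. That of its first column is $D^2$, with the same expression in $\theta'$. Therefore

$$
\sin^2\theta=\frac{r(c-r)}{1-r^2},\qquad \sin^2\theta'=\frac{r(1/c-r)}{1-r^2}. \tag{14}
$$

The mass eigenstates of the row and column fields are the columns of

$$
O=\begin{pmatrix}\cos\theta&\sin\theta&x\\-\sin\theta&\cos\theta&y\\ y\sin\theta-x\cos\theta&-x\sin\theta-y\cos\theta&1\end{pmatrix},\quad
O'=\begin{pmatrix}\cos\theta'&-\sin\theta'&0\\c\sin\theta'&c\cos\theta'&s\\-s\sin\theta'&-s\cos\theta'&c\end{pmatrix}. \tag{15}
$$

In the down sector the signs of $t_{1,2}$ and $f_{1,2,3}$ can be chosen so that $A,B,D,\mu>0$. Let $w=-sC/\mu$ be the fraction of $\mu$ that comes from $C$. Then $cE=(1-w)\mu$, so $\nu=\mu(s^2-w)/(sc)$ and

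$$
x=\frac{s}{\sqrt c}\,\frac{\sqrt{m_1m_2}}{m_3},\qquad
y=\frac{s^2-w}{sc}\,\sqrt R\,\frac{\sqrt{m_1m_2}}{m_3}. \tag{16}
$$

Given the masses, all the rotations depend on just two numbers, $c$ and $w$.

## 4. The Four Predictions

From here on $c,s,w,x,y,r$ refer to the down quarks unless labelled otherwise. The nine inputs are the six quark masses, $\theta_{12}$, $\theta_{23}$ and $m_e/m_\mu$. The CKM angles are those of the standard parametrization, with $s_{ij}=\sin\theta_{ij}$.

With $P={\rm diag}(i,i,1)$, the matrix $P^{-1}\lambda_uP^{-1}$ is real and has the form treated in section 3. It has $c_u\simeq1$, $y_u\simeq\zeta$ and a negligible $|x_u|\simeq|\zeta'D_u|\sim5\times10^{-6}$. Write its row angle as $-\theta_u$. Equation (14) gives $\tan^2\theta_u=m_u/m_c$.

Up to phase conventions the CKM matrix is $(PO_u)^\dagger O_d$. Neglecting relative corrections of order $\zeta^2$,

$$
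\begin{gathered}
V_{us}=\sin(\theta_d+\theta_u),\qquad V_{ud}=V_{cs}=\cos(\theta_d+\theta_u),\\
V_{ub}=x\cos\theta_u+(y-i\zeta)\sin\theta_u,\qquad V_{cb}=-x\sin\theta_u+(y-i\zeta)\cos\theta_u .
\end{gathered}
$$

No phase enters $V_{us}$. By (14), *the Cabibbo angle therefore determines the large rotation*:

$$
c=r+\left(\frac1r-r\right)\sin^2(\theta_{12}-\theta_u). \tag{17}
$$

For the leptons, (8) gives $N_e=KN$, where $K^2=c^2+\frac94s^2$. It follows that $c_e=c/K$ and $s_e=3s/(2K)$. The determinant of $\lambda_d$ is $AD^2$, and that of $\lambda_e$ is $\frac94AD^2$. The first two predictions, valid at $M_G$, are

$$
\boxed{\ \frac{m_\tau}{m_b}=K=\frac12\sqrt{9-5c^2},\qquad m_em_\mu m_\tau=\frac94\,m_dm_sm_b\ } \tag{18}
$$

Next, $\mu_e=\frac{3}{2K}(cE-6sC)=\frac{3}{2K}(1+5w)\mu$. Inserting this in (13) gives $R_e=(1+5w)^2R_d/K$. Hence *the ratio $m_e/m_\mu$ determines $w$*:

$$
1+5w=\pm\sqrt{KR_e/R_d}. \tag{19}
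$$

Both $x$ and $y$ are now known from (16). Since $\zeta$ contributes only to the imaginary part of $V_{cb}=s_{23}e^{i\psi}$,

$$
\cos\psi=\frac{y\cos\theta_u-x\sin\theta_u}{s_{23}}. \tag{20}
$$

Finally, $V_{ub}\cos\theta_u-V_{cb}\sin\theta_u=x$. The invariant $V_{ub}V_{cs}/(V_{us}V_{cb})$ has phase $-\delta$, to within $10^{-4}$. Multiplying the identity by $e^{-i\psi}/\cos\theta_u$ gives the other two predictions:

$$
\boxed{\ s_{13}\,e^{-i\delta}=s_{23}\tan\theta_u+\frac{x}{\cos\theta_u}\,e^{-i\psi}\ } \tag{21}
$$

Equations (17) and (19)–(21) can be used directly at $M_Z$. For hierarchical Yukawa couplings, running leaves the ratios $m_1/m_2$, $\theta_{12}$ and $\delta$ unchanged, and multiplies $m_s/m_b$, $s_{13}$ and $s_{23}$ by one common factor [17]. The usual $\tan\beta$-enhanced threshold corrections act in the same way; see eqs. (3.6)–(3.8) of [3]. This common factor cancels from the relations.

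The inputs in Table 2 are taken from the 2024 data set of [3]. The value of $m_d/m_s$ follows from its double ratio $m_\mu m_d/(m_sm_e)=10.58\pm0.11$.

**Table 2**

| Input at $M_Z$ | Value |
|---|---|
| $\theta_{12}$ | $0.2270\pm0.0008$ |
| $\sqrt{m_u/m_c}$ | $0.04447\pm0.00060$ |
| $m_d/m_s$ | $0.05022\pm0.00052$ |
| $m_s/m_b$ | $0.01877\pm0.00026$ |
| $s_{23}$ | $0.04193\pm0.00041$ |
| $m_\mu/m_e$ | $210.66$ |

The inputs also settle the signs. A negative $\theta_u$ would give $c=1.48$ in (17). The lower sign in (19) would give $\cos\psi\approx1.2$. Both are impossible. Only the sign of $\delta$ remains, and it distinguishes the two CP-conjugate vacua of (6).

No numerical fit is needed. Direct substitution gives, in order,

$$
\begin{gathered}
\theta_d=0.18256,\quad c=0.7048,\quad K=1.2763,\quad c_e=0.5522,\quad R_d=17.838,\quad R_e=208.31,\\
w=0.5721,\quad x=3.555\times10^{-3},\quad y=-2.450\times10^{-3},\quad \psi=93.56^\circ,\\
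s_{13}e^{-i\delta}=(1.643-3.552\,i)\times10^{-3}.
\end{gathered}
$$

Table 3 compares the results with [3]. The observed mass ratios are for $\tan\beta=5$, superpartners at 3 TeV and zero threshold corrections. The last is the product of $m_e/m_d=0.410\pm0.007$ and $m_\mu/m_s=4.33\pm0.06$, with the errors added linearly.

**Table 3**

| | Eq. (1) | This theory | Observed |
|---|---|---|---|
| $\delta$ | | $1.137\pm0.012$ | $1.139\pm0.023$ |
| $10^3s_{13}$ | 1.86 | $3.91\pm0.10$ | $3.70\pm0.08$ |
| $m_\tau/m_b$ at $M_G$ | 1 | $1.276\pm0.007$ | $1.309\pm0.013$ |
| $m_em_\mu/(m_dm_s)$ at $M_G$ | 1 | $1.763\pm0.009$ | $1.775\pm0.055$ |

The errors on the predictions come from linear propagation, treating the first five inputs of Table 2 as independent. In the order of that table they contribute $(0.7,\,5.3,\,6.0,\,6.8,\,4.7)\times10^{-3}$ to $\delta$ and $(4.7,\,4.6,\,6.2,\,4.2,\,0.9)\times10^{-5}$ to $s_{13}$.

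The differences in Table 3 are 0.1, 1.6, 2.2 and 0.2 standard deviations. The largest is a 2.5% difference in $m_\tau/m_b$, an ordinary size for the omitted threshold corrections at $\tan\beta=5$ [3]. It grows to 3.7% for superpartners at 10 TeV.

The predicted angles of the unitarity triangle are

$$
\beta=(23.8\pm0.7)^\circ,\qquad \gamma=(65.1\pm0.7)^\circ. \tag{22}
$$

The direct measurements quoted in [9] are $(22.6\pm0.5)^\circ$ and $(66.4\pm2.8)^\circ$.

The errors above are parametric only. Loops of the heavy fields and Planck-suppressed operators have not been computed, and may be expected at the level of a few percent. For orientation, changing the factor 6 in (8) by 1% moves $\delta$ by 0.005.

## 5. Scalar Masses and Neutralino Mixing

Assume, as in [1], that the soft scalar masses respect the flavor symmetry. No two matter multiplets in Table 1 have the same quantum numbers, so these masses are diagonal. For each type of light field they take the form ${\rm diag}(m_1^2,m_1^2,m_3^2)$.

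Corrections arise when (7) is substituted in the soft masses of the heavy fields. Heavy $U(2)$ singlets were avoided in [1], because they split the first two generations by a fraction of order $m_s/m_b$. Here the mixing with the singlets $F$ and $T$ carries the extra factor $v/\omega$. The splittings are of order $B^2\sim\lambda_b^2$ and $C^2$, below $10^{-3}$ in the squark sector for $\tan\beta=5$.

The neutralino mixing matrices are then given by (15). The matrix $O$ applies to $u$, $d$ and $e^c$, and $O'$ applies to $u^c$, $d^c$ and $e$, with the phases $P$ included in the up sector. For the leptons $w_e=6w/(1+5w)$. Table 4 gives the angles, evaluated with the inputs of Table 2 and $m_\mu/m_\tau=0.05887$.

**Table 4**

| | $\theta$ | $x$ | $y$ | $\theta'$ | $s$ |
|---|---|---|---|---|---|
| up | $-0.044$ | $\approx0$ | $\lvert\zeta\rvert=0.042$ | $-0.044$ | $\zeta'$ |
| down | 0.183 | 0.0036 | $-0.0025$ | 0.266 | 0.709 |
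| lepton | 0.051 | 0.0046 | $-0.025$ | 0.093 | 0.834 |

Five of the six matrices are fixed by measured quantities. The sixth, that of $u^c$, is fixed up to the $O(\epsilon_T)$ difference between $\zeta'$ and $\zeta$. In [1] the last free parameter of these matrices could be removed only by using $V_{ub}$ as an input.

Let $\Delta_L$ and $\Delta_R$ be the fractional mass splittings of the third generation squarks. In [1], for $\Delta_L=\Delta_R=1$ and 1 TeV superpartners, gluino exchange gave about 50 times the observed $\epsilon_K$. Here the corresponding mass insertions are

$$
\delta^L_{ds}=\Delta_LO_{31}O_{32}\approx-7\times10^{-6}\,\Delta_L,\qquad
\delta^R_{ds}=\Delta_RO'_{31}O'_{32}\approx0.13\,\Delta_R. \tag{23}
$$

Both are real, in a basis where $V_{ud}^*V_{us}$ is real up to a phase of about $2\times10^{-5}$. *Their contribution to $\epsilon_K$ therefore vanishes at this order, for any $\Delta_L$ and $\Delta_R$.*

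At tree level the only complex scalar masses come from $U^a$. They lie in the 13 and 23 entries and are of order $10^{-4}$. After rotation by $O$ they give ${\rm Im}\,\delta^L_{ds}\lesssim10^{-6}$.

Some constraints remain. Top quark loops add to $\delta^L_{ds}$ a complex term proportional to $V_{td}^*V_{ts}$, which contributes to $\epsilon_K$ together with $\delta^R_{ds}$. The large angles in $O'$ also enter $\Delta m_K$ and $\mu\to e\gamma$. As in other $U(2)$ theories with large right-handed mixing [6], either the scalars in the $\bar5$'s are nearly degenerate, or their masses are at least a few to a few tens of TeV.

## 6. Conclusions

The $SU(5)\times U(2)$ framework can describe present data with fewer parameters than it originally required. In the theory given here:

- Nine real parameters describe the thirteen charged fermion observables. The four relations (18) and (21) follow from the most general renormalizable superpotential.
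- The CKM phase is calculated from CP-conserving quantities, one of which is $m_e/m_\mu$.
- The ratios $m_\tau/m_b\approx1.3$ and $m_em_\mu/(m_dm_s)\approx1.8$ both result from one hypercharge ratio, $3/2$, combined with the large rotation that accounts for $V_{ub}$.
- Every small Yukawa ratio, including $\lambda_b/\lambda_t$, is a ratio of mass scales.
- The neutralino mixing matrices are determined, and the $U(2)$-invariant squark splittings do not by themselves generate $\epsilon_K$.

The cost is a larger heavy sector and two more Abelian symmetries. The sizes of the vevs are not explained, and doublet–triplet splitting, proton decay and neutrino masses are not addressed.

The field content was chosen with knowledge of the data, so the decisive tests lie in future measurements. The parametric error on $\gamma$ in (22) is a quarter of the present error of its direct measurement. The theory also prefers values of $\beta$ and $|V_{ub}|$ about 5–6% above their current central values, which better light quark mass ratios and $B$ physics data can confirm or exclude.
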